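\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\sign}{sign}
\newcommand{\ind}{\boldsymbol{1}}

\title{Polymer pinning at an interface: a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A hydrophobic homopolymer, modelled by a simple random walk, is pushed to one side of an interface by a field $h$. It collects the reward $\beta(1+s\zeta_i)$ if it touches the interface at time $i$, where the $\zeta_i$ are i.i.d.\ and centered. P\'etr\'elis proved that, for small $s$, the critical curve satisfies $h_c^s(\beta)\geq h_c^0(\beta+cs^2\beta^2)$.

We give a short proof of this theorem. Flipping one corner of the path shows that the logarithm of the partition function is convex in $\log(1+2e^{v})$, where $v$ is the reward at any given site. Jensen's inequality in this variable replaces the random rewards by an explicit constant larger than their mean. The comparison holds in finite volume, for every $h\geq0$ and every strength of the disorder. It also gives the quadratic lower bound on the critical point of the pure pinning model.
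\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The model}
Let $(S_i)_{i\geq0}$ be the simple symmetric random walk on $\mathbb Z$ started at $0$, with law $P$ and expectation $E$. Let
\[
\Delta_i=\ind_{\{S_{i-1}+S_i<0\}}
\]
indicate that the $i$th step lies below the interface. Given $h\geq 0$ and real rewards $v_1,\dots,v_N$, the partition function is
\begin{equation}\label{Z}
Z_{N,h}(v_1,\dots,v_N)=E\exp\Big(\sum_{i=1}^N v_i\ind_{\{S_i=0\}}-2h\sum_{i=1}^N\Delta_i\Big).
\end{equation}
The disorder is an i.i.d.\ sequence $(\zeta_i)_{i\geq1}$, with law $\mathbb P$ and expectation $\mathbb E$. As in \cite{Pe}, the variable $\zeta_1$ is centered, is not almost surely zero, and has all exponential moments, although our estimates need only its first moment. For $\beta,s\geq0$ we write $Z^{\zeta,s}_{N,\beta,h}$ for \eqref{Z} with $v_i=\beta(1+s\zeta_i)$.

\subsection{Previous results and physical motivations}
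The walk describes a chain near the boundary between oil (above) and water (below). The field $h$ draws the chain into the oil, while impurities on the boundary tend to hold it there. The cases $h=0$ and $h=\infty$ are the pinning and wetting models. The question is how much better a random reward binds the chain than a constant reward with the same mean.

Alexander and Sidoravicius \cite[Theorem 1.5]{AS} proved, for general Markov chains, that disorder strictly enlarges the localized phase. Their proof uses blocks of two excursions and large deviation estimates. Another treatment is in \cite[Section 5.2]{Gi}. As summarized in \cite[Section 2.5]{To2}, both work by selecting a favorable set of configurations. P\'etr\'elis \cite{Pe} obtained the quantitative bound that we reprove here, in which the gain is of order $s^2\beta^2$ uniformly in $h$. Building on \cite{BdH}, he changes the excursion law twice so that the walk aims at good sites. He then balances energy against entropy, and controls the number of returns by coupling.

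For the pure pinning model, second moment and replica methods give sharper information. With Gaussian disorder, the quenched and annealed critical points agree to leading order \cite{Al,To1} but are not equal \cite{GLT}; see \cite{BL} for the size of the gap. We do not recover these finer results.

The proof below involves no localization strategy, change of measure or second moment. Its starting point is the familiar fact that $\log Z_{N,h}$ is convex in each $v_i$, so that random rewards do at least as well as their mean. We show that convexity survives the change of variable $v_i\mapsto\log(1+2e^{v_i})$, and this alone produces the gain.

The ingredients have precedents. Bounding a contact probability by a local modification is a standard finite energy argument; see \cite[Lemma 2.2]{GZ} for a bound in the direction opposite to ours. One-site averages of the form $\mathbb E\log(1-p+pe^{v})$ are used in \cite{CM} and \cite[Section 2]{GL} to bound quenched free energies from above. Replacing independent variables one at a time goes back to Lindeberg. The homogeneous computation in the appendix is classical and is also carried out in \cite{Pe}.

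\subsection{The free energy}
The phases are defined through the excess free energy
\[
\Phi^s(\beta,h)=\lim_{N\to\infty}\frac1N\,\mathbb E\log Z^{\zeta,s}_{N,\beta,h}.
\]
It is standard that this limit exists, equals the almost sure limit of $N^{-1}\log Z^{\zeta,s}_{N,\beta,h}$, and is nonnegative \cite[Chapter 4]{Gi}. The polymer is \emph{localized} when $\Phi^s(\beta,h)>0$, and \emph{delocalized} otherwise.

\subsection{The critical curve}
Since $\Phi^s$ is nonincreasing in $h$, the two phases are separated by
\[
h_c^s(\beta)=\inf\{h\geq0:\Phi^s(\beta,h)=0\}\in[0,\infty].
\]
Without disorder, $h_c^0(b)=-\frac14\log\big(1-4(1-e^{-b})^2\big)$ for $0\leq b<\log2$. We need only the localization half of this formula, which is proved in the appendix: for $b,h\geq0$,
\begin{equation}\label{hom}
e^{b}\Big(1-\tfrac12\sqrt{1-e^{-4h}}\Big)>1\quad\Longrightarrow\quad\Phi^0(b,h)>0.
\end{equation}

\subsection{The disordered model}
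Throughout the paper,
\[
\varphi(x)=\log(1+2e^x).
\]
This is a strictly convex increasing bijection from $\mathbb R$ onto $(0,\infty)$, with $0<\varphi'<1$.

\begin{proposition}\label{prop}
Let $V_1,V_2,\dots$ be i.i.d.\ integrable random variables, and define $\gamma$ by
\begin{equation}\label{gamma}
\varphi(\gamma)=\mathbb E\,\varphi(V_1).
\end{equation}
Then, for every $h\geq0$ and every odd $N$,
\[
\mathbb E\log Z_{N,h}(V_1,\dots,V_N)\geq\log Z_{N,h}(\gamma,\dots,\gamma).
\]
\end{proposition}

The main theorem of \cite{Pe} follows, with explicit constants.

\begin{theorem}\label{theo}
Let $c_1=1$ and $c_2=\frac4{81}\,\mathbb E\min(\zeta_1^2,1)>0$. If $0\leq s\leq c_1$ and $0\leq\beta<\log2-c_2s^2\beta^2$, then
\[
h_c^s(\beta)\geq m^s(\beta):=-\frac14\log\Big(1-4\big(1-e^{-\beta-c_2s^2\beta^2}\big)^2\Big).
\]
\end{theorem}

\begin{rem}
The proposition does not require weak disorder. For $V_i=\beta(1+s\zeta_i)$ it gives $h_c^s(\beta)\geq h_c^0(\gamma)$ for all $\beta$ and $s$. Moreover $\gamma>\beta$ whenever $\beta s>0$, because $\varphi$ is strictly convex.
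\end{rem}

\begin{rem}\label{const}
The proof in \cite{Pe} is written for $\mathbb P(\zeta_1>0)=1/2$ and $\mathbb E(\zeta_1\ind_{\{\zeta_1>0\}})=1$, and gives $c_1=1$, $c_2=1/(5\times2^{14})$. For such laws one can take $c_2=4/81$. Indeed, $\eta=\mathbb E(\zeta_1\mid\ind_{\{\zeta_1>0\}})$ is centered with values $\pm2$, and $\mathbb E\varphi(x+t\zeta_1)\geq\mathbb E\varphi(x+t\eta)$ by Jensen's inequality. It is then enough to apply \eqref{gain} below to $\eta$.
\end{rem}

\subsection{The pure pinning model}
Now take $h=0$ and $v_i=-u+s\zeta_i$ in \eqref{Z}. Let $F(u,s)$ be the corresponding free energy, and let $u_c(s)=\inf\{u\geq0:F(u,s)=0\}$. We also recover the corollary of \cite{Pe}.

\begin{corollary}\label{cor}
With $c_2$ as in Theorem \ref{theo}, we have $u_c(s)\geq c_2s^2$ for $0\leq s\leq\log2$.
\end{corollary}

\section{Proof of the proposition and the theorem}

\subsection{\textit{Proof of Proposition \ref{prop}}}
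Fix a site $i\leq N$ and all the rewards other than $v_i$. Separating the paths with $S_i\neq0$ from those with $S_i=0$ gives
\[
Z_{N,h}(v_1,\dots,v_N)=A+Be^{v_i},
\]
where $A>0$ and $B\geq0$ do not depend on $v_i$.

\subsubsection{STEP 1: flipping a corner}
We claim that
\begin{equation}\label{flip}
B\leq2A.
\end{equation}
If $i$ is odd then $B=0$. So let $i$ be even, which forces $i<N$. To compute $A$ and $B$ we may set $v_i=0$. The weight of a piece of path is the product, over its steps $j$, of the factors $\frac12\exp(v_j\ind_{\{S_j=0\}}-2h\Delta_j)$.

Let $L_\pm$ be the total weight of the paths on $[0,i]$ with $S_0=S_i=0$ and $S_{i-1}=\pm1$. Let $R_\pm$ be the total weight of the paths on $[i,N]$ with $S_i=0$ and $S_{i+1}=\pm1$. Then
\[
B=(L_++L_-)(R_++R_-).
\]
Reflecting a negative excursion upwards keeps the zeros and cannot decrease the weight, since $h\geq0$. Applied to the excursion ending at $i$, this gives $L_+\geq L_-$. Applied to the possibly unfinished excursion starting at $i$, it gives $R_+\geq R_-$.

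Next, change $(S_{i-1},S_i,S_{i+1})$ from $(1,0,1)$ to $(1,2,1)$, or from $(-1,0,-1)$ to $(-1,-2,-1)$. This map is injective and removes the zero at $i$. It changes no other zero and no $\Delta_j$, so it preserves the weight. Hence $A\geq L_+R_++L_-R_-$, and
\[
2A-B\geq(L_+-L_-)(R_+-R_-)\geq0.
\]

\subsubsection{STEP 2: Jensen's inequality}
By the definition of $\varphi$,
\[
A+Be^{v_i}=\Big(A-\frac B2\Big)+\frac B2\,e^{\varphi(v_i)}.
\]
Both coefficients are nonnegative by \eqref{flip}, so $y\mapsto\log\big(A-\frac B2+\frac B2e^y\big)$ is convex. Jensen's inequality for the variable $\varphi(V_i)$, whose mean is $\varphi(\gamma)$, yields
\[
\mathbb E\log(A+Be^{V_i})\geq\log(A+Be^{\gamma}).
\]
This holds for all values of the other rewards. By independence, we may therefore replace $V_1,\dots,V_N$ by $\gamma$ one after another, and $\mathbb E\log Z_{N,h}$ never increases. All these expectations are finite, since $|\log Z_{N,h}(v_1,\dots,v_N)|\leq 2hN+\sum_j|v_j|$. \qed

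\subsection{\textit{Proof of Theorem \ref{theo}}}

\subsubsection{STEP 1: size of the gain}
On $[-\log2,2\log2]$ we have $\varphi'\in[\frac12,\frac89]$, and so $\varphi''=\varphi'(1-\varphi')\geq\frac8{81}$. For $x,t\in[0,\log2]$ and $y\in\mathbb R$, Taylor's formula gives
\begin{align*}
\varphi(x+ty)-\varphi(x)-ty\,\varphi'(x)
&=t^2\int_0^{|y|}(|y|-r)\,\varphi''\big(x+tr\sign(y)\big)\,dr\\
&\geq\frac4{81}\,t^2\min(y^2,1),
\end{align*}
where we kept only the range $r\leq\min(|y|,1)$. Since $\zeta_1$ is centered, it follows that
\begin{equation}\label{gain}
\mathbb E\,\varphi(x+t\zeta_1)\geq\varphi(x)+c_2t^2\qquad\text{for }x,t\in[0,\log2].
\end{equation}

\subsubsection{STEP 2: conclusion}
Let $V_i=\beta+\beta s\zeta_i$, define $\gamma$ by \eqref{gamma}, and put $b=\beta+c_2s^2\beta^2\in[0,\log2)$. From \eqref{gain} and $\varphi'<1$ we get
\[
\varphi(\gamma)\geq\varphi(\beta)+c_2s^2\beta^2\geq\varphi(b),
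\]
so $\gamma\geq b$. For $h\geq0$, the condition $h<m^s(\beta)$ is equivalent to $1-\frac12\sqrt{1-e^{-4h}}>e^{-b}$. Since $e^{-b}\geq e^{-\gamma}$, it implies $\Phi^0(\gamma,h)>0$ by \eqref{hom}. Letting $N\to\infty$ along odd integers in Proposition \ref{prop}, we conclude that
\[
\Phi^s(\beta,h)\geq\Phi^0(\gamma,h)>0\qquad\text{for }0\leq h<m^s(\beta).
\]
Thus $h_c^s(\beta)\geq m^s(\beta)$. \qed

\subsection{\textit{Proof of Corollary \ref{cor}}}
Let $0\leq u<c_2s^2$ and $V_i=-u+s\zeta_i$, and define $\gamma$ by \eqref{gamma}. By $\varphi'<1$ and \eqref{gain},
\[
\varphi(\gamma)\geq\mathbb E\,\varphi(s\zeta_1)-u\geq\varphi(0)+c_2s^2-u>\varphi(0).
\]
Hence $\gamma>0$. Proposition \ref{prop} and \eqref{hom}, both with $h=0$, give $F(u,s)\geq\Phi^0(\gamma,0)>0$. \qed

\appendix

\section{The homogeneous model}
We prove \eqref{hom}. The first return time $\tau$ of the walk to $0$ satisfies $E z^\tau=1-\sqrt{1-z^2}$ for $0\leq z\leq1$ \cite[Section XI.3]{Fe}. Given its length, an excursion is negative with probability $1/2$. The generating function of one excursion in the field $h$ is therefore
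\[
g(z)=E\Big(z^\tau\,\frac{1+e^{-2h\tau}}2\Big)=1-\frac{\sqrt{1-z^2}+\sqrt{1-e^{-4h}z^2}}2 .
\]
The hypothesis of \eqref{hom} says that $e^bg(1)>1$. By continuity, $e^bg(z)>1$ for some $z\in(0,1)$. Keeping only the paths that end at $0$, and sorting them by their number $k$ of excursions, we obtain
\[
\sum_{N\geq1}Z_{N,h}(b,\dots,b)\,z^N\geq\sum_{k\geq1}\big(e^bg(z)\big)^k=\infty .
\]
The root test gives $\Phi^0(b,h)\geq-\log z>0$. \qed

\end{document}
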